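\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cases}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}

\title{One-dimensional granular flows with memory effects\\ under integrable forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}
{\bf Abstract}
\end{center}
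We study the model of Lefebvre-Lepot and Maury for one-dimensional granular flows with a maximal density constraint and an adhesion potential. Perrin and Westdickenberg treated it for data of finite energy and bounded Lipschitz forces. We prove global existence for all data of finite mass and integrable momentum, and all forces in $L^1_t(L^1_x+L^\infty_x)$. The momentum flux is locally integrable, as their definition requires, as soon as the spatial exponent $1$ is raised to $3/2$. Below $3/2$ there may be no solution with this property. We show that every solution with locally integrable flux is Lagrangian, and we determine the moduli of continuity of the force that guarantee uniqueness. We also show that the projection formula of the earlier construction can give the adhesion potential the wrong sign, and we replace it by a differential inclusion.
\end{small}

\section*{Introduction}

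This paper is concerned with the Cauchy problem for the system
\begin{subnumcases}{\label{eq:sys}}
\partial_t\rho+\partial_x(\rho u)=0 \label{eq:mass}\\
\partial_t q+\partial_x(qu)=\rho f,\qquad q=\rho u-\partial_x\gamma \label{eq:mom}\\
0\le\rho\le1,\quad (1-\rho)\gamma=0,\quad \gamma\le0, \label{eq:constr}
\end{subnumcases}
which describes aligned solid grains in a liquid of vanishing viscosity \cite{LM,Maury}. Here $\rho$ is the density of the grains, $u$ their velocity, and $f$ a given force. Where $\rho<1$ the grains do not interact. In a congested zone they move as a rigid block, and the \emph{adhesion potential} $\gamma$ records the compression that the block has undergone. The quantity $q$ is the momentum that the grains would carry if they had received only the impulse of $f$.

In \cite{LM} the potential is related to a pressure $\Pi$ by $\partial_t\gamma+\partial_x(\gamma u)=-\Pi$. Eliminating $\Pi$ gives the momentum balance in the form
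\begin{equation}\label{eq:momLM}
\partial_tq+\partial_x(\rho u^2)-\partial_x^2(\gamma u)=\rho f .
\end{equation}
Since $u$ is constant on congested blocks, \eqref{eq:mom} and \eqref{eq:momLM} are equivalent whenever $qu$ is locally integrable. For rough data only the second form may be meaningful.

\medskip

The existence theory for \eqref{eq:sys} starts with Perrin and Westdickenberg \cite{PW}. Their main theorem concerns initial data with finite second moment and finite kinetic energy, and forces
\[
f\in L^\infty\big(0,T;\mathrm{Lip}(\R)\cap L^\infty(\R)\big).
\]
They remark that this class can be enlarged, and the forces in their numerical simulations are in fact discontinuous. Their method extends the projection formula for pressureless gases of Natile and Savar\'e \cite{NS} and Cavalletti et al.\ \cite{CSW}.

Later results deal with $f=0$. Chaudhuri et al.\ \cite{CNPZ} and Mehmood \cite{Mehmood} obtained weak solutions of finite energy as limits of dissipative Aw--Rascle systems. Duality solutions, in which $q$ is a measure and $u$ is bounded and one-sided Lipschitz, were constructed in \cite{CMPZ}. Perrin \cite{Perrin} has recently derived the related constrained Euler equations from a particle model. For pressureless gases without density constraint, Brenier et al.\ \cite{BGSW} handle forces through a differential inclusion on the cone of monotone maps in $L^2(0,1)$, assuming that the force acts continuously on that cone.

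\medskip

Our purpose is to find out how rough the force and the data can be. We obtain three results, stated precisely in Section~\ref{sec:main}.
\begin{itemize}
\item Existence requires no regularity. Equation \eqref{eq:momLM} can be solved for $f\in L^1_t(L^1_x+L^\infty_x)$ and integrable initial momentum. No moment or energy bound is needed.
\item Equation \eqref{eq:mom}, the form used in \cite{PW}, can be solved for all $f\in L^1_t(L^p_x+L^\infty_x)$ and all $p$-integrable initial velocities if and only if $p\ge3/2$.
\item Solutions of \eqref{eq:sys} are unique for all forces with a given concave modulus of continuity $\omega$ if and only if $\int_0^1(r\omega(r))^{-1/2}\,dr=\infty$. No entropy condition is imposed.
\end{itemize}
We cannot start from the construction of \cite{PW}, because the projection formula may violate the constraint $\gamma\le0$, even for a Lipschitz force; see Remark~\ref{rem:proj}. We use instead the differential inclusion of \cite{BGSW}, in an $L^1$ setting.

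The main difficulty is that the momentum flux is quadratic, while the data are not square integrable. We gain integrability from the fact that fast particles cannot stay long in a bounded region. The first estimate of this kind, Proposition~\ref{prop:energy}, is an analogue of the kinetic moment lemma \cite{LP}. The second, Proposition~\ref{prop:L3}, doubles the exponent from $3/2$ to $3$. These two exponents are conjugate, which explains the threshold.

The integral condition on $\omega$ is the second-order Osgood condition, known from the Vlasov--Poisson system \cite{Miot,CISS}. The work here is to show that it applies to all Eulerian solutions, although $\partial_x\gamma$ is only integrable, and that it is necessary.

\medskip

Section~\ref{sec:lag} sets up the Lagrangian description, and Section~\ref{sec:main} contains the definitions and statements. We prove existence in Section~\ref{sec:exist} and uniqueness in Section~\ref{sec:unique}. The two examples of Section~\ref{sec:examples} show that the results are sharp.

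\section{Lagrangian approach for the granular system}\label{sec:lag}

Fix $T>0$. A subscript $t$ indicates the value at time $t$. For $1\le p<\infty$, let $\F_p$ be the set of Borel functions $f=g+h$ on $(0,T)\times\R$ with
\[
\int_0^T\Big(\|g_t\|_{L^p(\R)}+\|h_t\|_{L^\infty(\R)}\Big)\,dt<\infty .
\]
Splitting $g_t$ at the height $\|g_t\|_{L^p(\R)}$ shows that $\F_p\subset\F_r$ for $r\le p$. Our standing assumptions on the initial data $(\bar\rho,\bar u)$ and on the force are
\begin{equation}\label{eq:H}
0\le\bar\rho\le1,\qquad \int_\R\bar\rho\,dx=1,\qquad \bar u\in L^1(\R,\bar\rho),\qquad f\in\F_1 .
\end{equation}
We write $I:=(0,1)$ and $\|\cdot\|_p$ for the norm of $L^p(I)$. The uncentered Hardy--Littlewood maximal operator on $I$ is denoted by $\M$.

\paragraph{Admissible transports.}
Let $K$ be the cone of non-decreasing functions $I\to\R$, with no integrability requirement, and let $\tK:=K+\id$. The elements $X\in\tK$ are exactly the monotone rearrangements of the probability densities $\rho\le1$, through $\rho=X_\#\mathcal{L}^1_{|I}$. The distribution function $M$ of $\rho$ satisfies $M\circ X=\id$, and $X\circ M=\id$ holds $\rho$-a.e. The density constraint gives
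\begin{equation}\label{eq:comp}
\|g\circ X\|_p\le\|g\|_{L^p(\R)}\qquad\text{for all }X\in\tK .
\end{equation}
We always write $S:=X-\id$. The \emph{blocks} of $X$ are the maximal open intervals on which $S$ is constant. The complement of their union in $[0,1]$ is a closed set $\Sigma$ containing $0$ and $1$.

Let $\bar X$ be the rearrangement of $\bar\rho$, and $\bar U:=\bar u\circ\bar X$. We consider curves
\begin{equation}\label{eq:curve}
X_t=\bar X+\int_0^tU_s\,ds\in\tK\quad\text{for all }t\in[0,T],\qquad U\in L^1((0,T)\times I).
\end{equation}
There is a set $I_0\subset I$ of full measure such that $t\mapsto X_t(m)$ is absolutely continuous for $m\in I_0$, and every $S_t$ is non-decreasing on $I_0$ (consider rational times first). Pointwise statements about $X_t$ refer to this set.

\begin{lemma}[cf.\ \cite{CSW,PW}]\label{lem:rigid}
For a curve \eqref{eq:curve} and a.e.\ $t$, the velocity $U_t$ is a.e.\ constant on each block of $X_t$.
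\end{lemma}

\begin{proof}
For a.e.\ $t$ we have $(S_{t+\delta}-S_t)/\delta\to U_t$ in $L^1(I)$ as $\delta\to0$. On a block of $X_t$, this quotient is non-decreasing if $\delta>0$ and non-increasing if $\delta<0$.
\end{proof}

\paragraph{Lagrangian solutions.}
To a curve \eqref{eq:curve} we attach a force, a free velocity and an adhesion potential:
\[
F_t:=f(t,X_t),\qquad W_t:=\bar U+\int_0^tF_s\,ds,\qquad \Gamma_t(m):=\int_0^m(U_t-W_t)\,dm' .
\]
By \eqref{eq:comp}, these depend only on the Lebesgue class of $f$, and
\[
|W_t|\le V:=|\bar U|+\int_0^T|F_s|\,ds\in L^1(I).
\]

\begin{definition}
A curve \eqref{eq:curve} is a \emph{Lagrangian solution} if, for a.e.\ $t$,
\begin{equation}\label{eq:signorini}
\Gamma_t\le0\ \text{ on }[0,1],\qquad \Gamma_t=0\ \text{ on }\Sigma_t .
\end{equation}
\end{definition}

In $L^2(I)$, condition \eqref{eq:signorini} says that $W_t-\dot S_t$ lies in the normal cone to $K$ at $S_t$. This is the inclusion studied in \cite{BGSW}.

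\begin{lemma}\label{lem:basic}
A Lagrangian solution has the following properties for a.e.\ $t$.
\begin{enumerate}
\item[(i)] $U_t=W_t$ a.e.\ on $\Sigma_t$, and on each block $U_t$ is the mean of $W_t$. In particular,
\begin{equation}\label{eq:jensen}
|U_t|\le\M V\ \text{ a.e.},\qquad \int_I(|U_t|-\lambda)_+\,dm\le\int_I(V-\lambda)_+\,dm\quad\text{for all }\lambda\ge0 .
\end{equation}
\item[(ii)] If $Z\in L^\infty(I)$ is non-increasing on each block of $X_t$, then $\int_IZ(U_t-W_t)\,dm\le0$.
\end{enumerate}
Two Lagrangian solutions with the same $\bar\rho$, and possibly different forces, satisfy
\begin{equation}\label{eq:contraction}
\|X^1_t-X^2_t\|_1\le\int_0^t\|W^1_s-W^2_s\|_1\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The derivative $U_t-W_t$ of $\Gamma_t$ vanishes a.e.\ on $\Sigma_t$, and has zero integral over each block. With Lemma~\ref{lem:rigid} and Jensen's inequality, this gives (i). On a block $(\alpha,\beta)$ we have $\int_\alpha^\beta Z\,\partial_m\Gamma_t\,dm=-\int_{(\alpha,\beta)}\Gamma_t\,dZ\le0$, which gives (ii).

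The function $Z=\operatorname{sign}(S^1_t-S^2_t)$ is non-increasing on the blocks of $X^1_t$ and non-decreasing on those of $X^2_t$. Hence $\frac{d}{dt}\|X^1_t-X^2_t\|_1=\int_IZ(U^1_t-U^2_t)\,dm\le\int_IZ(W^1_t-W^2_t)\,dm$.
\end{proof}

\begin{remark}\label{rem:proj}
In \cite[Theorem 2.5]{PW} the transport is defined instead by
\begin{equation}\label{eq:proj}
X_t=\mathrm{P}_{\tK}\Big(\bar X+\int_0^tW_s\,ds\Big),
\end{equation}
with $\mathrm{P}_{\tK}$ the $L^2$ projection. This curve need not solve \eqref{eq:sys}. Take $T=3$ and
\[
\bar\rho=\one_{[-1/2,1/2]},\qquad \bar u=0,\qquad f(t,x)=(t-1)\max\{-1,\min\{x,1\}\}.
\]
Write $y=m-\frac12$. For the constant curve $X_t=y$ we have $W_t=\frac12t(t-2)y$, and $\int_0^tW_s\,ds=\frac16t^2(t-3)y$ is non-increasing with zero mean. Its projection onto $K$ is zero, so the constant curve is the unique solution of \eqref{eq:proj}. But
\[
\Gamma_t=\tfrac14\,t(t-2)\big(\tfrac14-y^2\big)>0\qquad\text{for }2<t<3 .
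\]
The block should begin to expand at $t=2$, when its adhesion is used up. The gap in \cite{PW} lies in the proof of Proposition~3.12, where the test maps obey an orthogonality condition and so are not arbitrary. The existence of a weak solution under the hypotheses of \cite{PW} remains true, by Theorem~\ref{thm:exist} below.
\end{remark}

\section{Extension to rough forces, main results}\label{sec:main}

\paragraph{Weak solutions.}
Local integrability always refers to compact subsets of $[0,T)\times\R$. Velocities that agree $\rho$-a.e.\ are identified.

\begin{definition}\label{def:weak}
A triple $(\rho,u,\gamma)$, with $q:=\rho u-\partial_x\gamma$, is a \emph{weak solution} if:
\begin{enumerate}
\item[(a)] $\rho_t$ is a probability density for a.e.\ $t$, the constraints \eqref{eq:constr} hold a.e., and
\[
\rho u\in L^\infty(0,T;L^1(\R)),\qquad \gamma\in L^\infty(0,T;W^{1,1}(\R));
\]
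\item[(b)] for all $\varphi\in C_c^\infty([0,T)\times\R)$,
\[
\int_0^T\!\!\int_\R\rho\,(\partial_t\varphi+u\,\partial_x\varphi)\,dx\,dt=-\int_\R\bar\rho\,\varphi(0,\cdot)\,dx;
\]
\item[(c)] $\rho u^2$ is locally integrable and, for the same test functions,
\begin{equation}\label{eq:weakLM}
\int_0^T\!\!\int_\R\Big(q\,\partial_t\varphi+\rho u^2\partial_x\varphi+\gamma u\,\partial_x^2\varphi+\rho f\varphi\Big)dx\,dt=-\int_\R\bar\rho\bar u\,\varphi(0,\cdot)\,dx .
\end{equation}
\end{enumerate}
We say that the solution has \emph{integrable flux} if $qu$ is locally integrable.
\end{definition}

The term $\gamma u=\gamma\rho u$ is integrable by (a). In \cite{PW} the momentum equation reads
\begin{equation}\label{eq:weakPW}
\int_0^T\!\!\int_\R\Big(q\,(\partial_t\varphi+u\,\partial_x\varphi)+\rho f\varphi\Big)dx\,dt=-\int_\R\bar\rho\bar u\,\varphi(0,\cdot)\,dx .
\end{equation}
By the next lemma, the weak solutions with integrable flux are exactly the triples satisfying (a), (b) and \eqref{eq:weakPW}.

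\begin{lemma}\label{lem:forms}
Assume (a) and (b). Up to a null set of times, the rearrangements $X_t$ of $\rho_t$ form a curve \eqref{eq:curve} with $U_t=u_t\circ X_t$, and $u_t$ is a.e.\ constant on each component of $\{\gamma_t<0\}$. If $qu$ is locally integrable, then so is $\rho u^2$, and \eqref{eq:weakLM} is equivalent to \eqref{eq:weakPW}.
\end{lemma}

\begin{proof}
Since $\rho$ and $\rho u$ are integrable, (b) shows that the distribution functions satisfy $M_t=\bar M-\int_0^t\rho_su_s\,ds$. For $\theta\in C^1([0,1])$ and a.e.\ $t$, Fubini's theorem and the chain rule give
\[
\int_I\theta'(m)(X_t-\bar X)\,dm=\int_\R\big(\theta(\bar M)-\theta(M_t)\big)dx=\int_0^t\!\!\int_\R\theta'(M_s)\rho_su_s\,dx\,ds=\int_0^t\!\!\int_I\theta'(m)U_s\,dm\,ds .
\]
This proves \eqref{eq:curve}. On a component $J$ of $\{\gamma_t<0\}$ we have $\rho_t=1$. Thus $|J|\le1$, the interval $M_t(J)$ lies in a block, and $u_t$ is constant on $J$ by Lemma~\ref{lem:rigid}.

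As $\gamma_t$ vanishes at the ends of $J$, we get $\int_J\rho u^2\,dx=\int_Jqu\,dx$. Moreover $\partial_x\gamma=0$ a.e.\ on $\{\gamma=0\}$. Hence $\int_{-R}^R\rho u^2\,dx\le\int_{-R-1}^{R+1}|qu|\,dx$. If $qu$ is locally integrable, then so are $\rho u^2$ and $u\,\partial_x\gamma$. Integrating by parts on each $J$ then gives $-\int u\,\partial_x\gamma\,\partial_x\varphi\,dx=\int\gamma u\,\partial_x^2\varphi\,dx$.
\end{proof}

\paragraph{Eulerian variables of a Lagrangian solution.}
Given a Lagrangian solution, set
\begin{equation}\label{eq:triple}
\rho_t:=(X_t)_\#\mathcal{L}^1_{|I},\qquad u_t:=U_t\circ M_t,\qquad \gamma_t:=\Gamma_t\circ M_t .
\end{equation}
Then $\partial_x\gamma_t=\rho_t\,(U_t-W_t)\circ M_t$, so that $q_t=\rho_t\,W_t\circ M_t$. If $\gamma_t(x)<0$, then $M_t(x)$ lies in a block and $\rho_t=1$ near $x$. With \eqref{eq:jensen}, this proves (a). Integrating the time derivative of $\varphi(t,X_t)$ gives (b). Suppose in addition that
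\begin{equation}\label{eq:flux}
\int_0^T\!\!\int_I|U_t|\,|W_t|\,\one_{\{|S_t|\le R\}}\,dm\,dt<\infty\qquad\text{for all }R>0 .
\end{equation}
Then we may integrate the time derivative of $\varphi(t,X_t)W_t$ as well, and we obtain \eqref{eq:weakPW}. So under \eqref{eq:flux} the triple \eqref{eq:triple} is a weak solution with integrable flux.

\paragraph{Main results.}

\begin{theorem}\label{thm:exist}
Assume \eqref{eq:H}.
\begin{enumerate}
\item[(i)] There is a Lagrangian solution whose triple \eqref{eq:triple} is a weak solution on $(0,T)$.
\item[(ii)] If $\bar u\in L^{3/2}(\R,\bar\rho)$ and $f\in\F_{3/2}$, then the triple of every Lagrangian solution is a weak solution with integrable flux.
\item[(iii)] The exponent $3/2$ is optimal. There exist a compactly supported $\bar\rho$ and a compactly supported $f$, belonging to $C([0,T];L^p(\R))$ for all $1\le p<3/2$, such that for $\bar u=0$ there is no weak solution with integrable flux on any interval $(0,T')$, $0<T'\le T$.
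\end{enumerate}
\end{theorem}

If $\bar\rho$ has a finite second moment, $\bar u\in L^2(\R,\bar\rho)$ and $f\in\F_2$, then $V\in L^2(I)$. By Lemma~\ref{lem:basic} the second moment and the kinetic energy stay bounded, and the solution meets every requirement of \cite[Definition 2.3]{PW}. This covers all bounded Borel forces.

\begin{theorem}\label{thm:lagr}
Under \eqref{eq:H}, every weak solution with integrable flux is the triple of a Lagrangian solution.
\end{theorem}

\begin{theorem}\label{thm:unique}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing, and vanish exactly at $0$. Consider the condition
\begin{equation}\label{eq:osgood}
\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty .
\end{equation}
\begin{enumerate}
\item[(i)] Assume \eqref{eq:H} and \eqref{eq:osgood}, and let $|f(t,x)-f(t,y)|\le\ell(t)\,\omega(|x-y|)$ with $\ell\in L^1(0,T)$. Then the Lagrangian solution is unique. There is at most one weak solution with integrable flux, and exactly one if $\bar u\in L^{3/2}(\R,\bar\rho)$.
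\item[(ii)] If \eqref{eq:osgood} fails, there exist a compactly supported $\bar\rho$ and a compactly supported, time-independent force with $|f(x)-f(y)|\le\omega(|x-y|)$, such that for $\bar u=0$ there is a continuum of weak solutions with $u$ and $q$ bounded.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\omega(r)=r|\log r|^a$ near $0$, with $a\ge0$, then \eqref{eq:osgood} holds if and only if $a\le2$. For $a>2$, the force constructed in Subsection~\ref{sec:avalanche} belongs to $W^{1,p}(\R)$ for all $p<\infty$. So this Sobolev regularity does not give uniqueness, even though the density is bounded. We do not know whether Theorem~\ref{thm:lagr} holds for weak solutions whose flux is not integrable.
\end{remark}

\section{Construction of solutions for integrable forces}\label{sec:exist}

We first prove an inequality for the velocity, on which both gains of integrability rest. We then pass to the limit in a regularized problem, which proves Theorem~\ref{thm:exist}(i). Part (ii) is proved in Subsection~\ref{sec:flux}.

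\subsection{One-sided control of the velocity}

For a Lagrangian solution and $0\le t\le T-\delta$, let
\[
U^\delta_t:=\frac{X_{t+\delta}-X_t}{\delta},\qquad F^\delta_t:=\frac{W_{t+\delta}-W_t}{\delta}.
\]
These are time averages of $U$ and $F$. They converge to $U$ and $F$ in $L^1$ as $\delta\to0$, and the second bound in \eqref{eq:jensen} holds for $U^\delta_t$ at every time $t$.

\begin{lemma}\label{lem:onesided}
The following holds for a.e.\ $t\in(0,T-\delta)$. Let $\psi\colon\R\to\R$ be non-decreasing, and let $\chi\colon\R\to[0,\infty)$ be bounded and non-increasing. Let either $m_0=0$, or $m_0\in I_0$ with $U^\delta_t(m_0)\le\psi(S_t(m_0))$. Then
\[
\int_IZ\,\partial_tU^\delta_t\,dm\le\int_IZF^\delta_t\,dm,\qquad\text{where}\quad Z:=\chi(S_t)\,\one_{(m_0,1)}\,\one_{\{U^\delta_t>\psi(S_t)\}} .
\]
\end{lemma}

\begin{proof}
On a block of $X_t$, the function $S_t$ is constant and $U^\delta_t$ is non-decreasing, so $Z$ is non-decreasing. On a block of $X_{t+\delta}$, both $\chi(S_t)$ and $U^\delta_t-\psi(S_t)$ are non-increasing. If this block contains $m_0$, then $Z$ vanishes on it. Otherwise $\one_{(m_0,1)}$ is constant on it. In both cases $Z$ is non-increasing there. Lemma~\ref{lem:basic}(ii) now gives
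\[
\int_IZ(U_{t+\delta}-W_{t+\delta})\,dm\le0\le\int_IZ(U_t-W_t)\,dm .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:energy}
A Lagrangian solution with $V\in L^\infty(I)$ satisfies, for all $\lambda\ge0$,
\begin{equation}\label{eq:energy}
\iint_{\{|U|>2\lambda\}}\frac{U^2}{1+S^2}\,dm\,dt\le C\int_I(V-\lambda)_+\,dm+C\iint_{\{|U|\ge\lambda\}}|F|\,dm\,dt,
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:onesided} with $m_0=0$, $\psi=\lambda$ and $\chi(s)=\frac\pi2-\arctan s$. We get
\[
\frac{d}{dt}\int_I\chi(S)(U^\delta-\lambda)_+\,dm\le-\int_I\frac{U(U^\delta-\lambda)_+}{1+S^2}\,dm+\pi\int_{\{U^\delta>\lambda\}}|F^\delta|\,dm .
\]
Integrate in time, let $\delta\to0$, and use $U^2\le2U(U-\lambda)$ on $\{U>2\lambda\}$. This controls the positive velocities. For the negative ones, use the reflected curve $-X_t(1-m)$, which is a Lagrangian solution for the force $-f(t,-x)$.
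\end{proof}

\subsection{Approximate solutions}

Write $f=g+h$ as in the definition of $\F_1$, and let $k(t):=\|h_t\|_{L^\infty(\R)}$. Choose $g^n\in C_c^\infty$ with $g^n\to g$ in $L^1((0,T)\times\R)$. Let $h^n$ be the mollification in $x$ of $h\one_{\{k\le n\}}$ at scale $1/n$. Then $f^n:=g^n+h^n$ is bounded and uniformly Lipschitz in $x$, and $f^n\to f$ in $L^1((0,T)\times(-R,R))$ for every $R$. Let $\bar S^n$ and $\bar U^n$ be the truncations of $\bar S=\bar X-\id$ and $\bar U$ at the levels $\pm n$.

\begin{lemma}[cf.\ \cite{BGSW}]
There is a Lagrangian solution $X^n$ for the data $(\bar S^n+\id,\bar U^n,f^n)$, and $V^n\in L^\infty(I)$.
\end{lemma}

\begin{proof}
We omit the index $n$. The set $K_2:=K\cap L^2(I)$ is closed and convex. By \cite[Th\'eor\`eme 3.6 and Lemme 3.1]{Brezis}, for each $W\in L^2(0,T;L^2(I))$ there is a unique $S\in H^1(0,T;L^2(I))$ with values in $K_2$, such that $S_0=\bar S$ and, for a.e.\ $t$,
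\begin{equation}\label{eq:VI}
\int_I(W_t-\dot S_t)(Y-S_t)\,dm\le0\qquad\text{for all }Y\in K_2 .
\end{equation}
Moreover $\|S^1_t-S^2_t\|_2\le\int_0^t\|W^1_s-W^2_s\|_2\,ds$. Since $f$ is Lipschitz, Picard iteration gives a solution of \eqref{eq:VI} with $W_t=\bar U+\int_0^tf(s,S_s+\id)\,ds$.

The choices $Y=S_t\pm1$ and $Y=S_t+\one_{(m,1)}$ give $\Gamma_t(1)=0$ and $\Gamma_t(m)\le0$. For $0<\alpha<\beta<1$, put $S^*(m):=S_t(\max\{\alpha,\min\{m,\beta\}\})$. The choice $Y=S_t-S^*$ gives $\int\Gamma_t\,dS^*\ge0$. So $\Gamma_t$ vanishes on the support of $dS_t$, which is $\Sigma_t\cap I$.
\end{proof}

\subsection{Convergence of the transport and of the velocity}

We pass to subsequences without changing notation.

\begin{proposition}\label{prop:compact}
There is a Lagrangian solution $X$ for $(\bar\rho,\bar u,f)$ such that, along a subsequence, $X^n\to X$ a.e., the functions $U^n,W^n,F^n$ converge to $U,W,F$ in $L^1((0,T)\times I)$, and $\Gamma^n\to\Gamma$ boundedly a.e.
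\end{proposition}

\begin{proof}
\textbf{Step 1. The transport.} By \eqref{eq:comp},
\[
\int_0^T\!\!\int_I(|F^n|-k-\lambda)_+\,dm\,dt\le\int_0^T\!\!\int_\R(|g^n|-\lambda)_+\,dx\,dt ,
\]
and the right side tends to $0$ as $\lambda\to\infty$, uniformly in $n$. So $(F^n)$ is equi-integrable on $(0,T)\times I$, and $(V^n)$ is equi-integrable on $I$. By \eqref{eq:jensen}, the functions $U^n_t$ are equi-integrable on $I$, uniformly in $n$ and a.e.\ $t$. In particular, the $\Gamma^n_t$ are uniformly bounded and equicontinuous.

By the Dunford--Pettis theorem, $U^n\rightharpoonup U$ weakly in $L^1$. Put $X_t:=\bar X+\int_0^tU_s\,ds$. For every $t$, the monotone functions $S^n_t$ converge to $S_t$ weakly in $L^1_\loc(I)$. Hence $S_t\in K$, and the convergence holds a.e.

\medskip
\textbf{Step 2. The force.} Let $\tilde f$ be continuous with compact support, and $\Omega_R:=(0,T)\times[-R,R]$. By \eqref{eq:comp},
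\[
\iint_{\{|X^n|,|X|\le R\}}|F^n-F|\le\|f^n-\tilde f\|_{L^1(\Omega_R)}+\iint|\tilde f(t,X^n)-\tilde f(t,X)|+\|\tilde f-f\|_{L^1(\Omega_R)} .
\]
Let $n\to\infty$, then $\tilde f\to f$ in $L^1(\Omega_R)$, then $R\to\infty$. We find that $F^n\to F$ in measure, and so in $L^1$. Consequently,
\[
\sup_t|W^n_t-W_t|\le D^n:=|\bar U^n-\bar U|+\int_0^T|F^n_t-F_t|\,dt\longrightarrow0\quad\text{in }L^1(I).
\]
By the weak-type maximal inequality, we may assume $\M D^n\to0$ a.e.

\medskip
\textbf{Step 3. The constraints.} Each $m\in\Sigma_t$ is a limit of points of $\Sigma^n_t$. Otherwise infinitely many $S^n_t$, and hence $S_t$, would be constant on a fixed neighborhood of $m$. By equicontinuity, for a.e.\ $t$,
\begin{equation}\label{eq:onSigma}
\Gamma^n_t(m)\to0\qquad\text{for all }m\in\Sigma_t .
\end{equation}
By Mazur's lemma, convex combinations of the tails of $(U^n)$ converge strongly to $U$. Along a subsequence, the same combinations of the $\Gamma^n_t$ converge uniformly to $\Gamma_t$ for a.e.\ $t$. This proves \eqref{eq:signorini}, so $X$ is a Lagrangian solution.

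\medskip
\textbf{Step 4. The potential.} Let $A_t(m):=\int_0^mW_t\,dm'$ and $B_t(m):=\int_0^mU_t\,dm'$, so that $\Gamma_t=B_t-A_t$. Define $A^n_t,B^n_t$ in the same way. Fix a time $t$ outside the null sets above, and $m\in I$. Let $(\alpha_n,\beta_n)$ be the block of $X^n_t$ containing $m$, with $\alpha_n=\beta_n=m$ if there is none. We claim that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}B^n_t(m)\ge B_t(m).
\end{equation}
For $m\in\Sigma_t$ this follows from \eqref{eq:onSigma}. Suppose that $m$ lies in a block $(\alpha,\beta)$ of $X_t$. By Step~3, all limit points of $\alpha_n$ and $\beta_n$ lie in $[\alpha,\beta]$, where $B_t$ is affine. The function $B^n_t$ is affine on $[\alpha_n,\beta_n]$ and equals $A^n_t$ at the endpoints. Since $A^n_t\to A_t$ uniformly and $A_t\ge B_t$, the claim follows.

By weak convergence, $\iint(B^n-B)\to0$. With \eqref{eq:liminf} and the uniform bound, this gives $B^n\to B$ in $L^1$. By equicontinuity, we may assume that $B^n_t\to B_t$ and $\Gamma^n_t\to\Gamma_t$ uniformly, for a.e.\ $t$.

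\medskip
\textbf{Step 5. The velocity.} Fix such a time. Almost every $m$ has the following properties: it is a Lebesgue point of $U_t$ and $W_t$; $\M D^n(m)\to0$; each $U^n_t(m)$ is given by Lemma~\ref{lem:basic}(i); $D^n(m)\le\M D^n(m)$ for all $n$; and $U_t(m)=W_t(m)$ if $\Gamma_t(m)=0$. For such a point, consider any subsequence along which $\alpha_n\to\alpha'$ and $\beta_n\to\beta'$.

If $\alpha'<\beta'$, then $B_t$ is affine on $[\alpha',\beta']$, and the slopes $U^n_t(m)$ converge to its slope, which is $U_t(m)$. If $\alpha'=\beta'=m$, then $\Gamma_t(m)=\lim\Gamma^n_t(\alpha_n)=0$. In this case $U^n_t(m)$ is either $W^n_t(m)$ or the mean of $W^n_t$ over $(\alpha_n,\beta_n)$, and it tends to $W_t(m)=U_t(m)$. Thus $U^n\to U$ a.e., and in $L^1$ by equi-integrability.
\end{proof}

\paragraph{Passage to the limit in the momentum equation.}
The solutions $X^n$ satisfy \eqref{eq:flux}, and hence \eqref{eq:weakLM}. In Lagrangian variables, with $\varphi$ and its derivatives evaluated at $(t,X^n_t)$, this reads
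\[
\int_0^T\!\!\int_I\Big(W^n\partial_t\varphi+(U^n)^2\partial_x\varphi+\Gamma^nU^n\partial_x^2\varphi+F^n\varphi\Big)dm\,dt=-\int_I\bar U^n\varphi(0,X^n_0)\,dm .
\]
Proposition~\ref{prop:compact} handles every term but the second. The sets $\{|U^n|\ge\lambda\}$ have measure at most $C/\lambda$, so the right side of \eqref{eq:energy} tends to $0$ as $\lambda\to\infty$, uniformly in $n$. The sequence $(U^n)^2/(1+(S^n)^2)$ is therefore equi-integrable, and it converges in $L^1$ to $U^2/(1+S^2)$. Hence $\rho u^2$ is locally integrable, and the second term converges too. This proves Theorem~\ref{thm:exist}(i). \qed

\subsection{Integrability of the momentum flux}\label{sec:flux}

Let now $\bar u\in L^{3/2}(\R,\bar\rho)$ and $f\in\F_{3/2}$, and let $X$ be any Lagrangian solution. By \eqref{eq:comp},
\[
\sigma(t):=\|F_t\|_{3/2}\in L^1(0,T),\qquad V\in L^{3/2}(I).
\]
The function $\M V$ is finite a.e. By \eqref{eq:jensen} we can therefore choose $m_0\in I_0$ and $\lambda_0\ge1$ with $|U_t(m_0)|\le\lambda_0$ for a.e.\ $t$. This trajectory serves as a barrier. Let $R\ge1+\max_t|S_t(m_0)|$.

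\begin{proposition}\label{prop:L3}
The function $N(t):=\int_{m_0}^1(U_t)_+^3\,\one_{\{S_t\le R\}}\,dm$ satisfies $N^{1/3}\in L^1(0,T)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $t$ be a time at which $U^\delta_t\to U_t$ in $L^1(I)$; almost every time has this property. Let $0\le t_0<t$ and $0\le\kappa\in L^1(0,T)$, and put
\[
\Psi_s:=\lambda_0+\frac{S_s+R}{s-t_0}+\int_{t_0}^s\kappa\,ds'\qquad\text{for }s>t_0 .
\]
We claim that
\begin{equation}\label{eq:disp}
\int_{m_0}^1(U_t-\Psi_t)_+\,dm\le\int_{t_0}^t\!\int_I\big(|F_s|-\kappa(s)\big)_+\,dm\,ds .
\end{equation}
For $m\ge m_0$ we have $S_s+R\ge1$. In particular $U^\delta_s(m_0)\le\Psi_s(m_0)$, so Lemma~\ref{lem:onesided} applies with $\chi=1$. On the set $\{U^\delta_s>\Psi_s\}$,
\[
-\partial_s\Psi_s=\frac1{s-t_0}\Big(\frac{S_s+R}{s-t_0}-U_s\Big)-\kappa(s)\le\frac{|U^\delta_s-U_s|}{s-t_0}-\kappa(s).
\]
We integrate the derivative of $(U^\delta_s-\Psi_s)_+$ over $(t_1,t)\times(m_0,1)$, where $t_0<t_1<t$, and obtain
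\[
\int_{m_0}^1(U^\delta_t-\Psi_t)_+\,dm\le\int_I\Big(V-\frac1{t_1-t_0}\Big)_+dm+\int_{t_1}^t\!\int_I\Big(\big(|F^\delta_s|-\kappa(s)\big)_++\frac{|U^\delta_s-U_s|}{t_1-t_0}\Big)dm\,ds .
\]
Letting $\delta\to0$ and then $t_1\to t_0$ proves \eqref{eq:disp}.

\medskip
\textbf{Step 2.} For $\mu\ge\lambda_0$, let
\[
\mathcal T_\mu:=\Big\{t\in(1/\mu,T)\colon\int_{t_0}^t\sigma\,ds\le\mu(t-t_0)\ \text{ for all }t_0\in[0,t)\Big\}.
\]
By the maximal inequality, $|(0,T)\setminus\mathcal T_\mu|\le C/\mu$. Here and below, $C$ does not depend on $\mu$. Set $c:=2R+2$ and
\[
E(t,\lambda):=\int_{m_0}^1(U_t-c\lambda)_+\one_{\{S_t\le R\}}\,dm,\qquad\text{so that}\qquad N(t)=6c^2\int_0^\infty\lambda E(t,\lambda)\,d\lambda .
\]
By \eqref{eq:jensen} we have $E(t,\lambda)\le\lambda^{-1/2}\|V\|_{3/2}^{3/2}$. The range $\lambda\le\mu$ thus contributes at most $C\mu^{3/2}$ to $N(t)$.

For $t\in\mathcal T_\mu$ and $\lambda\ge\mu$, choose $t_0=t-1/\lambda$ and $\kappa=\lambda^2\sigma/\mu$. Then $\Psi_t\le\lambda_0+2R\lambda+\lambda\le c\lambda$ on $\{S_t\le R\}$, and \eqref{eq:disp} gives
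\[
E(t,\lambda)\le\int_{t-1/\lambda}^t\int_I\Big(|F_s|-\frac{\lambda^2\sigma(s)}\mu\Big)_+dm\,ds .
\]
Integration in $t$ gains a factor $1/\lambda$. Since $\int_0^\infty(a-b\lambda^2)_+\,d\lambda=\frac23a^{3/2}b^{-1/2}$, we find
\[
\int_{\mathcal T_\mu}\int_\mu^\infty\lambda E(t,\lambda)\,d\lambda\,dt\le\int_0^T\!\!\int_I\int_0^\infty\Big(|F_s|-\frac{\lambda^2\sigma(s)}\mu\Big)_+d\lambda\,dm\,ds=\frac23\,\mu^{1/2}\int_0^T\sigma\,ds .
\]
Chebyshev's inequality now gives $|\{N>C\mu^{3/2}\}|\le C/\mu$ for all $\mu\ge\lambda_0$. Hence $|\{N^{1/3}>r\}|\le C/r^2$ for large $r$, and $N^{1/3}$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(ii)]
Along each trajectory, $U_t\one_{\{|S_t|\le R\}}$ is the time derivative of the truncation of $S_t$ at $\pm R$. Its time integral is thus at most $2R$ in absolute value. Writing $|U|=2U_+-U$, we get
\[
\int_0^T|U_t|\,\one_{\{|S_t|\le R\}}\,dt\le2R+2\int_0^T(U_t)_+\one_{\{S_t\le R\}}\,dt .
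\]
Since $|W_t|\le V$, H\"older's inequality gives
\[
\int_0^T\!\!\int_{m_0}^1|U_t|\,|W_t|\,\one_{\{|S_t|\le R\}}\,dm\,dt\le2R\|V\|_1+2\|V\|_{3/2}\int_0^TN^{1/3}\,dt<\infty .
\]
The same argument for the reflected solution $-X_t(1-m)$ controls the labels in $(0,m_0)$. As $R$ is arbitrarily large, \eqref{eq:flux} holds.
\end{proof}

\section{From Eulerian to Lagrangian solutions, uniqueness}\label{sec:unique}

\subsection{Transport of the free velocity}

We prove Theorem~\ref{thm:lagr}. Let $(\rho,u,\gamma)$ be a weak solution with integrable flux, and let $X,U$ be given by Lemma~\ref{lem:forms}. Since $\partial_x\gamma=\rho\,\partial_x\gamma$ a.e., we have $q=\rho w$ with $w:=u-\partial_x\gamma$. Put $\widehat W_t:=w_t\circ X_t$. Then
\[
\int_0^m(U_t-\widehat W_t)\,dm'=\gamma_t(X_t(m)).
\]
This function is non-positive and tends to $0$ at both ends of $I$. If it is negative at $m$, then $\rho_t=1$ near $X_t(m)$, and $m$ lies in a block. It therefore remains to prove that $\widehat W=W$.

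As is usual for one-dimensional continuity equations (see for instance \cite{Gusev}), we work with a primitive $Q$ of $q$. We cannot simply differentiate $Q$ along a trajectory, since $\partial_xQ$ is only integrable and $u$ may be unbounded. We follow instead the mean of the largest values of $Q$ between two nearby trajectories. We write it as a minimum, using a smoothed form of the formula of Rockafellar and Uryasev \cite{RU}.

\medskip
\textbf{Step 1. Primitives.} We work on $[0,T']$ with $T'<T$. Define
\[
G_t(x):=\int_{-\infty}^x\rho_tf_t\,dx',\qquad Q_t(x):=\int_{-\infty}^x\bar\rho\bar u\,dx'+\int_0^t(G_s-q_su_s)(x)\,ds .
\]
By \eqref{eq:weakPW}, we have $\partial_xQ_t=q_t$ for a.e.\ $t$. As $Q$ is continuous in time with values in $L^1_\loc(\R)$ and $q\in L^\infty(0,T;L^1(\R))$, the function $Q$ is bounded. For a.e.\ $t$ there is a constant $c(t)$ with
\[
Q_t(X_t(m))=c(t)+\int_0^m\widehat W_t\,dm' .
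\]
The function $P:=Q+\gamma$ satisfies $P\le Q$ and $\partial_xP=\rho u$. Finally, $U\in L^2((0,T')\times I')$ for every compact $I'\subset I$, because $X$ is bounded there and $\rho u^2$ is locally integrable.

\medskip
\textbf{Step 2. A balance law.} Let $\vep>0$ and $m,m+\vep\in I_0$. Put $x_1(t):=X_t(m)$ and $x_2(t):=X_t(m+\vep)$, so that $x_2-x_1\ge\vep$. Let $\Phi$ be the convex function with $\Phi(0)=0$ and $\Phi'(r)=\min\{1,r_+/\vep\}$, and define
\[
H(t,a):=\vep a+\int_{x_1(t)}^{x_2(t)}\Phi(Q_t-a)\,dx .
\]
The bounded function $\Phi(Q-a)$ is absolutely continuous in $t$ for a.e.\ $x$, and continuous in $x$ for a.e.\ $t$. Integrate it against a mollification in $x$ of $\one_{[x_1(t),x_2(t)]}$, differentiate in time, and remove the mollification. We find that $H(\cdot,a)$ is absolutely continuous, with derivative
\[
e(t,a)=\int_{x_1}^{x_2}\Phi'(Q-a)\,(G-u\,\partial_xQ)\,dx+\Big[u\,\Phi(Q-a)\Big]_{x_1}^{x_2},
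\]
where $u_t(x_i)=\dot x_i(t)$.

The difference $d:=\Phi(Q-a)-\Phi(P-a)$ is absolutely continuous in $x$ and vanishes on $\{\gamma_t=0\}$, while $u_t$ is constant on each component of $\{\gamma_t<0\}$. For a.e.\ $(t,m)$, this constant equals $\dot x_i$ if the component contains $x_i$. Since $u\,\partial_xd$ is locally integrable, summing over the components gives $\int_{x_1}^{x_2}u\,\partial_xd\,dx=[ud]_{x_1}^{x_2}$. We may thus replace $Q$ by $P$ in the terms that contain $u$. After rearranging,
\begin{equation}\label{eq:e}
\begin{aligned}
e(t,a)={}&\int_{x_1}^{x_2}\Phi'(Q-a)\,G\,dx-\int_{x_1}^{x_2}\Phi'(P-a)\,\rho u\,(u-\dot x_1)\,dx\\
&+\Phi\big(P_t(x_2)-a\big)(\dot x_2-\dot x_1).
\end{aligned}
\end{equation}

\medskip
\textbf{Step 3. Minimization.} Let $J_\vep(t,m):=\vep^{-1}\min_aH(t,a)$. Denote by $Q^-$ and $Q^+$ the essential infimum and supremum of $Q_t$ on $[x_1,x_2]$. The function $H$ is convex in $a$. Its derivative is $\vep-(x_2-x_1)\le0$ at $a=Q^--\vep$, and $\vep$ at $a=Q^+$. So there is a minimizer $a(t)$, and
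\begin{equation}\label{eq:minimizer}
Q^--\vep\le a(t)\le J_\vep(t,m)\le Q^+,\qquad\int_{x_1}^{x_2}\Phi'(Q-a(t))\,dx=\vep .
\end{equation}
In particular, $a$ can be restricted to a fixed compact interval $L$. The map $t\mapsto e(t,\cdot)$ belongs to $L^1(0,T';C(L))$. Hence $J_\vep(\cdot,m)$ is absolutely continuous, and at a.e.\ time the functions $H(\cdot,a)$ are differentiable for all $a\in L$ at once. The non-negative function $s\mapsto H(s,a(t))-\vep J_\vep(s,m)$ vanishes at $s=t$, so $\vep\,\partial_tJ_\vep=e(t,a(t))$ for a.e.\ $t$.

We now use the sign of $\gamma$. It gives $a(t)\ge\min_{[x_1,x_2]}P_t-\vep$, and therefore
\[
0\le\Phi\big(P_t(x_2)-a(t)\big)\le\vep+\int_m^{m+\vep}|U_t|\,dm' .
\]
With \eqref{eq:e} and \eqref{eq:minimizer}, this yields
\begin{align*}
\Big|\partial_tJ_\vep-\int_0^mF_t\,dm'\Big|\le{}&\int_m^{m+\vep}|F_t|\,dm'+\frac1\vep\int_m^{m+\vep}|U_t(m')|\,|U_t(m')-U_t(m)|\,dm'\\
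&+\Big(1+\frac1\vep\int_m^{m+\vep}|U_t|\,dm'\Big)\,|U_t(m+\vep)-U_t(m)| .
\end{align*}
By the continuity of translations in $L^2$, the right side tends to $0$ in $L^1((0,T')\times I')$ as $\vep\to0$. Also, $Q^+-Q^-\le\int_m^{m+\vep}|\widehat W_t|\,dm'$ for a.e.\ $t$, and the same bound holds at $t=0$ with $\bar U$. So $J_\vep(t,m)\to Q_t(X_t(m))$ at these times. We conclude that
\[
c(t)+\int_0^m\widehat W_t\,dm'=\int_0^m\bar U\,dm'+\int_0^t\!\!\int_0^mF_s\,dm'\,ds\qquad\text{for a.e.\ }(t,m).
\]
Differentiating in $m$ gives $\widehat W=W$. \qed

\subsection{Uniqueness of the solution}

We prove Theorem~\ref{thm:unique}(i). Let $X^1,X^2$ be Lagrangian solutions with the same data. By \eqref{eq:contraction} and the concavity of $\omega$,
\[
\|X^1_t-X^2_t\|_1\le z(t):=\int_0^t\!\!\int_0^s\ell(\tau)\,\omega\big(\|X^1_\tau-X^2_\tau\|_1\big)\,d\tau\,ds .
\]
Thus $0\le z''\le\ell\,\omega(z)$ and $z(0)=z'(0)=0$. Suppose that $v:=z'(T)>0$. Choose times $T=t_0>t_1>\dots$ with $z'(t_n)=2^{-n}v$, and let $\ell_n:=\int_{t_{n+1}}^{t_n}\ell\,dt$. Then $z(t_n)\to0$, and for $n\ge1$,
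\[
2^{-n-1}v\le\ell_n\,\omega(z(t_n)),\qquad z(t_{n-1})-z(t_n)\le2^{1-n}v\,(t_{n-1}-t_n).
\]
It follows that
\[
\int_{z(t_n)}^{z(t_{n-1})}\frac{dr}{\sqrt{r\,\omega(r)}}\le2\sqrt{\frac{z(t_{n-1})-z(t_n)}{\omega(z(t_n))}}\le4\sqrt{\ell_n\,(t_{n-1}-t_n)} .
\]
The sum over $n$ is at most $4(T\|\ell\|_{L^1})^{1/2}$, which contradicts \eqref{eq:osgood}. Hence $z=0$ and $X^1=X^2$.

The statements on weak solutions follow from Theorems~\ref{thm:lagr} and~\ref{thm:exist}. Indeed, $|f(t,x)|\le\int_x^{x+1}|f_t|\,dy+\ell(t)\omega(1)$, so that $f\in\F_{3/2}$. \qed

\section{Two examples}\label{sec:examples}

In both examples $\bar u=0$, and $\bar\rho$ is the characteristic function of a union of disjoint intervals. A sequence of them, which we call \emph{grains}, lies in $(0,1)$ and accumulates at $0$. One more interval, inside $[-2,-1]$, brings the total mass to one.

\subsection{Oscillating grains: proof of Theorem~\ref{thm:exist}(iii)}

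Take a grain of length $\mu$, and shake it at frequency $\nu$ while compressing it, with a force of size $\nu^2$. The $L^p$ norm of the force is of order $\nu^2\mu^{1/p}$, and the flux is of order $\nu^3\mu$. For $p<3/2$ the first can be small and the second large.

\medskip
\textbf{The force.} Let $d_n:=8^{-n}$ for $n\ge1$. For frequencies $\nu_n\ge n$ to be chosen, put
\[
\mu_n:=\frac n{d_n\nu_n^3},\qquad\xi_n(t):=d_n(3-\cos\nu_nt).
\]
Grain $n$ has center $2d_n$ and length $\mu_n$. Fix a smooth $\zeta$ with $\one_{[-1/2,1/2]}\le\zeta\le\one_{[-1,1]}$, and let
\[
f_n(t,x):=\big(\xi_n''(t)-\nu_n^2\,y\big)\zeta(y),\qquad y=\frac{x-\xi_n(t)}{\mu_n}.
\]
Let $L_n$ be the Lipschitz constant in $x$ of $f_1+\dots+f_n$, and set
\[
C_n:=(1+\nu_nT^2)\,T\,e^{L_nT^2},\qquad\eta_n:=\frac{\mu_nd_n}{4C_n}.
\]
We have $\|f_n(t,\cdot)\|_{L^p(\R)}\le2\nu_n^2(2\mu_n)^{1/p}$, which tends to $0$ as $\nu_n\to\infty$ if $p<3/2$. We can therefore choose $\nu_n$ inductively, so large that $\mu_n\le d_n/2$ and
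\[
\sup_t\|f_n(t,\cdot)\|_{L^p(\R)}\le2^{-n}\min\{1,\eta_1,\dots,\eta_{n-1}\}\qquad\text{for }1\le p\le\tfrac32-\tfrac1{n+1}.
\]
The $f_n$ are supported in the disjoint strips $d_n<x<5d_n$. Their sum $f$ belongs to $C([0,T];L^p(\R))$ for all $1\le p<3/2$.

\medskip
\textbf{The truncated problem.} For the force $f_1+\dots+f_n$, let $X^{(n)}$ be the motion in which each grain $j\le n$ moves rigidly with center $\xi_j(t)$, and the remaining mass is at rest. On grain $j$, parametrized by $y\in(-\frac12,\frac12)$,
\[
U^{(n)}=\xi_j',\qquad W^{(n)}=\xi_j'-t\nu_j^2y,\qquad\Gamma^{(n)}=\tfrac12t\nu_j^2\mu_j\big(y^2-\tfrac14\big)\le0 .
\]
So $X^{(n)}$ is a Lagrangian solution.

\medskip
\textbf{Comparison.} Suppose that a weak solution with integrable flux exists on $(0,T')$ for the force $f$. By Theorem~\ref{thm:lagr} it comes from a Lagrangian solution $X$. Fix $0<\tau<T'$. By \eqref{eq:comp},
\[
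\|F_t-F^{(n)}_t\|_1\le L_n\|X_t-X^{(n)}_t\|_1+\eta_n .
\]
Let $t_i:=i\pi/\nu_n$ for $i\ge1$. By \eqref{eq:contraction} and Gronwall's lemma, the function
\[
\Delta_n:=\int_0^\tau|F_t-F^{(n)}_t|\,dt+\sum_{t_i\le\tau}|X_{t_i}-X^{(n)}_{t_i}|
\]
satisfies $\|\Delta_n\|_1\le C_n\eta_n=\mu_nd_n/4$. The labels in grain $n$ with $|y|\ge1/4$ and $\Delta_n\le d_n$ therefore form a set of measure at least $\mu_n/4$.

Take such a label, with $n$ large. On $[\tau/2,\tau]$ we have $|W_t|\ge\tau\nu_n^2/8-\nu_n-1\ge\tau\nu_n^2/10$. This time interval contains at least $\tau\nu_n/10$ intervals $[t_i,t_{i+1}]$. During each of them, the trajectory joins two points of $[0,1]$ at distance at least $d_n$. Hence
\[
\int_0^\tau\!\!\int_0^1|qu|\,dx\,dt=\int_0^\tau\!\!\int_I|U_t|\,|W_t|\,\one_{[0,1]}(X_t)\,dm\,dt\ge\frac{\mu_n}4\cdot\frac{\tau\nu_n^2}{10}\cdot\frac{\tau\nu_nd_n}{10}=\frac{n\tau^2}{400}.
\]
Letting $n\to\infty$ contradicts the integrability of the flux. \qed

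\subsection{An avalanche: proof of Theorem~\ref{thm:unique}(ii)}\label{sec:avalanche}

The force will vanish on the support of $\bar\rho$, so the state of rest is a solution. The other solutions start through infinitely many collisions. Cascades of collisions are also used by Bressan and Nguyen \cite{BN}, for sticky particles in several dimensions.

\medskip
\textbf{The force.} Let $r_n:=4^{-n}$ for $n\ge1$, and $\vep:=1/2000$. Grain $n$ is $[r_n,r_n+\frac34\vep r_n]$, so the grains $j\ge n$ have total mass $\vep r_n$. Put
\[
f(x):=\frac{\omega(r_n)}{r_n}\operatorname{dist}\big(x,\{2r_n,3r_n\}\big)\qquad\text{for }x\in(2r_n,3r_n),
\]
and $f:=0$ elsewhere. By concavity, $s\,\omega(r_n)/r_n\le\omega(s)$ for $s\le r_n$. This gives $|f(x)-f(y)|\le\omega(|x-y|)$ when $x,y$ lie in the same interval $(2r_n,3r_n)$. In all other cases, both $f(x)$ and $f(y)$ lie in $[0,\omega(|x-y|)]$, and the same bound holds. Define
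\[
e_n:=2\int_{2r_n}^{3r_n}f\,dx=\tfrac12r_n\omega(r_n),\qquad v_n:=\Big(\sum_{j\ge0}16^{-j}e_{n+j}\Big)^{1/2}.
\]
Since $e_n/16\le e_{n+1}\le e_n/4$, we have
\[
v_n^2=(v_{n+1}/4)^2+e_n,\qquad v_n/4\le v_{n+1}\le v_n/2 .
\]

\medskip
\textbf{Phase $n$.} The grains $j\ge n$ form one rigid cluster of length $\vep r_n$, and the rest of the mass has not moved. The cluster starts from $[r_n-\frac14\vep r_n,r_n+\frac34\vep r_n]$ with velocity $v_{n+1}/4$. Its acceleration is the mean of $f$ over the cluster. The phase ends when its front reaches $4r_n$.

Each particle of the cluster crosses $(2r_n,3r_n)$ and meets no other force, so the final velocity is $v_n$. If $n\ge2$, the cluster then sticks to grain $n-1$. Its mass is multiplied by four, and phase $n-1$ starts with velocity $v_n/4$. The duration of phase $n$ satisfies
\[
\tau_n\le\frac{48\,r_n}{v_n}\le48\sqrt{\frac{2r_n}{\omega(r_n)}}\le48\sqrt2\int_{r_{n+1}}^{r_n}\frac{dr}{\sqrt{r\,\omega(r)}} .
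\]
As \eqref{eq:osgood} fails, $\sum\tau_n<\infty$. Given $t_*\in[0,T)$, keep the system at rest until $t_*$, and start phase $n$ at time $t_*+\sum_{j>n}\tau_j$. After phase $1$, the cluster moves with constant velocity. This defines a curve \eqref{eq:curve} with bounded velocity.

\medskip
\textbf{Sign of the adhesion potential.} During phase $n$, the force on a particle of the cluster differs from the mean force by at most $\vep\omega(r_n)$. So $W-U$ changes by at most
\[
\vep\,\omega(r_n)\,\tau_n\le96\,\vep\,v_n<v_n/16 .
\]
It follows that $W$ increases during this phase by an amount between $\frac{13}{16}v_n$ and $\frac{17}{16}v_n$. In particular $W$ is bounded. Also $W\ge0$, because $f\ge0$. At the start of phase $n$ we therefore have
\[
W-U=-\tfrac14v_{n+1}\le-\tfrac1{16}v_n\ \text{ on grain }n,\qquad W-U\ge\tfrac9{16}v_{n+1}>\tfrac1{16}v_n\ \text{ on the grains }j>n .
\]
These signs persist throughout the phase, and for $n=1$ also after it.

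The integral of $U-W$ over the cluster is conserved during the phases and at the collisions. It tends to $0$ as $t\downarrow t_*$, so it vanishes. Moreover $U-W$ is non-positive on the left part of the cluster, non-negative on the right part, and zero elsewhere. Hence $\Gamma\le0$ on the cluster and $\Gamma=0$ outside it.

The curve is thus a Lagrangian solution with $U$ and $W$ bounded. It satisfies \eqref{eq:flux}, so its triple is a weak solution with $u$ and $q$ bounded. Different values of $t_*$ give different solutions. \qed

\end{document}
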